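\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Homogeneous G\"odel-type solutions in hybrid metric-Palatini gravity without the constant-trace hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid metric-Palatini gravity supplements the Einstein-Hilbert Lagrangian with a function $f(\cR)$ of the curvature of an independent connection. Its known homogeneous G\"odel-type solutions, with parameters $(m^2,\omega)$, were obtained for a comoving fluid and a constant trace of the energy-momentum tensor, and they coincide with solutions of general relativity. We remove both assumptions. The source is a perfect fluid with arbitrary density, pressure and velocity fields, together with the usual aligned scalar and electromagnetic fields. For $m^2\neq4\omega^2$, which covers every noncausal geometry, we prove that the fluid must be comoving and we find all solutions for every $f$. New solutions occur precisely when $f$ is a quadratic polynomial. Those that are regular on the whole space-time are given by a Jacobi elliptic function and have $m^2<2\omega^2$, so they all contain closed timelike curves. For $m^2=4\omega^2$ we classify the comoving solutions and exhibit a tilted one. Finally, for every $f$ and every $(m^2,\omega)$, we prove that a globally regular solution sourced only by a perfect fluid with $\rho+p>0$ is the G\"odel universe. Explicit examples show that this uniqueness fails locally, and that it fails even globally in pure Palatini gravity.
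\end{abstract}

\section{Introduction}

The accelerated expansion of the Universe may be attributed either to a dark energy component or to a change in the law of gravitation. Among the proposals of the second kind is the hybrid metric-Palatini theory of Harko, Koivisto, Lobo and Olmo~\cite{Harko}, reviewed in Ref.~\cite{review}. Its Lagrangian is $R+f(\cR)$, where $\cR$ is built from an independent connection. The derivative $F=df/d\cR$ acts as an extra scalar degree of freedom.

One test of any such theory is whether it admits the causal anomalies of general relativity (GR). The standard examples are G\"odel's rotating universe~\cite{Godel} and the space-time homogeneous (ST-homogeneous) G\"odel-type metrics~\cite{RGT,RT}, labelled by two parameters $(m^2,\omega)$. In GR a perfect fluid can support only G\"odel's own metric, $m^2=2\omega^2$, by a theorem of Bampi and Zordan~\cite{BZ}. Other values of $m^2$ are reached by adding scalar and electromagnetic fields~\cite{RT}. Versions of the Bampi-Zordan theorem have been given for metric~\cite{RS} and Palatini~\cite{SRO} $f(R)$ gravity.

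The hybrid theory was treated by Santos, Rebou\c{c}as and Teixeira~\cite{SRT}. They assumed that the trace $T$ of the energy-momentum tensor is constant and that $\cR\,dF/d\cR\neq F$. Then $F$ is constant, the field equations become Einstein's equations with a cosmological constant, and the solutions of Ref.~\cite{RT} carry over. The later extension to $f(\cR,T)$~\cite{GS} also uses a comoving fluid and drops the derivatives of $F$. However, outside GR a homogeneous metric does not force the matter to be homogeneous, because gradients of $F$ can balance variations of the density or of the velocity. These works therefore leave open whether the theory has G\"odel-type solutions in which its extra degree of freedom is active.

Nonconstant gravitational scalars on these metrics have been studied in other theories. Agudelo et al.~\cite{BD} took a Brans-Dicke field depending only on $t$ or only on $z$, and found a causal vacuum solution and a dust solution with $z$-dependent density. Closest in spirit to the present work is that of Shermatov, Abdullaev and Bardiev~\cite{SAB} on scalar-Gauss-Bonnet gravity. They proved that the scalar can depend only on $z$ and that its coupling must be at most quadratic. Their model has no fluid, and the transverse gradient of the scalar vanishes for algebraic reasons. With a fluid of unknown velocity that argument is not available, and we use integrability conditions instead.

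In this article we keep the scalar and electromagnetic fields of Ref.~\cite{SRT}, but assume no symmetry for $F$ or for the fluid, and no equation of state. For $m^2\neq4\omega^2$ we show that the fluid is necessarily comoving and that $F=F(z)$, and we then list all solutions. The reduction to Einstein's equations turns out to need no hypothesis on $T$ unless $f$ is quadratic. For quadratic $f$ there are new solutions, some of them globally regular with positive density. We also prove a global Bampi-Zordan theorem for arbitrary $f$ and arbitrary fluid motion. The classification applies to pure Palatini gravity as well.

Sections~\ref{sec:theory} and~\ref{sec:geo} collect what is needed about the theory and the geometries. The results are stated and proved in Section~\ref{sec:sol}, and Section~\ref{sec:end} discusses their scope.

\section{Hybrid metric-Palatini gravity}\label{sec:theory}

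We use the signature $(-,+,+,+)$\footnote{To compare with Ref.~\cite{SRT}, whose line element has the opposite signature, reverse the signs of $R$ and $\cR$ and replace $f(\cR)$ by $-f(-\cR)$. The value of $F$ is unchanged.} and the action
\begin{equation}
S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,[\,\Omega R+f(\cR)\,]+S_m .
\end{equation}
The constant $\Omega$ equals $1$ in the hybrid theory and $0$ in Palatini gravity. The independent connection is torsion-free and does not enter $S_m$. The field equations are~\cite{Harko,SRT}
\begin{gather}
\Omega\,G_{\mu\nu}+F\cR_{\mu\nu}-\tfrac12 f g_{\mu\nu}=\kappa^2T_{\mu\nu},\label{eq:field}\\
\widetilde\nabla_\lambda\big(\sqrt{-g}\,F g^{\mu\nu}\big)=0.\label{eq:conn}
\end{gather}

Throughout, $f$ is smooth and a solution consists of smooth fields on a connected open set. Equation~(\ref{eq:conn}) says that $\sqrt{-g}Fg^{\mu\nu}$ is parallel, so $F$ vanishes either everywhere or nowhere. If $F\equiv0$, then $f(\cR)$ is constant on space-time and acts as a cosmological term. Otherwise we write
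\begin{equation}
F=\sigma\chi^{-2},\qquad \sigma=\pm1,\quad \chi>0 ,
\end{equation}
a substitution familiar from the study of conformally coupled scalars~\cite{stealth}. Equation~(\ref{eq:conn}) then states that the connection is the Levi-Civita connection of $\chi^{-2}g$, so that
\begin{align}
\cR_{\mu\nu}&=R_{\mu\nu}+\frac{2}{\chi}\nabla_\mu\nabla_\nu\chi+\Big[\frac{\Box\chi}{\chi}-\frac{3(\nabla\chi)^2}{\chi^2}\Big]g_{\mu\nu},\label{eq:Ric}\\
\cR&=R+\frac{6\Box\chi}{\chi}-\frac{12(\nabla\chi)^2}{\chi^2}.\label{eq:scal}
\end{align}
For $\Omega=1$ the theory is GR with a conformally coupled scalar, which is canonical for $F<0$ and phantom for $F>0$~\cite{BBS}. The effective gravitational coupling is positive for $F>-1$.

\section{Homogeneous G\"odel-type geometries}\label{sec:geo}

\subsection{Homogeneity and curvature}

The ST-homogeneous G\"odel-type metrics are~\cite{RT}
\begin{equation}\label{eq:metric}
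ds^2=-[dt+H(r)d\phi]^2+dr^2+D^2(r)d\phi^2+dz^2,\qquad \frac{H'}{D}=2\omega,\quad \frac{D''}{D}=m^2,
\end{equation}
with constants $\omega\neq0$ and $m^2\in\mathbb R$. They are called hyperbolic, linear or trigonometric according as $m^2$ is positive, zero or negative. Each is a product $N\times\mathbb R$ of a three-dimensional Lorentzian space and the $z$-axis. We call a solution \emph{global} if it is defined on all of $N\times\mathbb R$, with $N$ homogeneous and simply connected. For $m^2=4\omega^2$, $N$ is the geodesically complete anti-de Sitter space $\mathrm{AdS}_3$ of radius $1/|\omega|$.

We identify vectors and one-forms through $g=\langle\,,\rangle$, write tensor products by juxtaposition, and set
\begin{equation}
\xi=\partial_t,\qquad n=\partial_z,\qquad \gamma=g-nn,\qquad a=4\omega^2-m^2,\qquad k=m^2-2\omega^2 .
\end{equation}
Thus $a+k=2\omega^2$, and G\"odel's metric has $k=0$. The Ricci tensor and scalar~\cite{RT,SRT} are
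\begin{equation}\label{eq:Ricg}
\mathrm{Ric}=a\,\xi\xi-k\gamma,\qquad R=-a-3k .
\end{equation}

Vectors orthogonal to $\xi$ and $n$ will be called horizontal. The field $n$ is parallel. The unit Killing field $\xi$ obeys $\nabla_X\xi=\omega JX$, where $J$ annihilates $\xi$ and $n$ and rotates the horizontal plane through a right angle. For any horizontal unit field $e_1$, and $e_2=Je_1$, it follows that
\begin{equation}\label{eq:frame}
\nabla_Xe_1=-\omega\langle X,e_2\rangle\xi+\eta(X)e_2,\qquad
\nabla_Xe_2=\omega\langle X,e_1\rangle\xi-\eta(X)e_1
\end{equation}
for some one-form $\eta$. In particular $[e_1,e_2]-2\omega\xi$ is horizontal. The indices $0,1,2,3$ refer to the frame $(\xi,e_1,e_2,n)$.

\subsection{Closed time-like curves}

A circle of constant $t,r,z$ is timelike where $D^2<H^2$. Such G\"odel circles exist exactly when $m^2<4\omega^2$~\cite{RT,SRO}, and we then call the solution noncausal. In the hyperbolic class they occur beyond the radius $r_c$ given by $\sinh^2(mr_c/2)=m^2/a$.

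\section{Solutions in hybrid metric-Palatini gravity}\label{sec:sol}

This section has two parts. In the first we rewrite the field equations as an equation for the Hessian of $\chi$ and show that its integrability conditions forbid a tilted fluid when $m^2\neq4\omega^2$. In the second we integrate what remains, first locally and then globally.

\subsection{Field equations}

The metrics~(\ref{eq:metric}) carry a massless scalar field $\Phi=\varepsilon z+\mathrm{const}$ and a source-free electromagnetic field along $z$ of constant amplitude $E_0$, each solving its own field equations~\cite{RT,SRT}. Adding a perfect fluid gives
\begin{equation}\label{eq:T}
T_{\mu\nu}=\big[(\rho+p)\,uu+p\,g+\varepsilon^2(nn-\tfrac12g)+E_0^2(\xi\xi-nn+\tfrac12g)\big]_{\mu\nu}.
\end{equation}
Here $\rho$, $p$ and the unit timelike field $u$ may depend on all four coordinates. The fluid is \emph{comoving} if $u=\xi$ wherever $\rho+p\neq0$, and \emph{tilted} otherwise.

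Let $F\neq0$. By (\ref{eq:Ric}) and (\ref{eq:Ricg}), the trace-free part of (\ref{eq:field}) is equivalent to the existence of a function $\lambda$ such that
\begin{equation}\label{eq:master}
\nabla\nabla\chi+P\,\xi\xi+Q\,nn=K+\lambda g,\qquad K=w\,uu,\qquad w=\tfrac12\sigma\kappa^2(\rho+p)\chi^3,
\end{equation}
where
\begin{gather}
P=\tfrac12a\chi+P_3\chi^3,\qquad Q=\tfrac12k\chi+Q_3\chi^3,\\
P_3=\tfrac12\sigma(\Omega a-\kappa^2E_0^2),\qquad Q_3=\tfrac12\sigma b,\qquad b=\Omega k+\kappa^2(E_0^2-\varepsilon^2).
\end{gather}
The one remaining field equation may be taken to be the $33$ component of (\ref{eq:field}), and it fixes $p$. For a comoving fluid it reads
\begin{equation}\label{eq:33}
\Omega(m^2-\omega^2)+F\cR_{33}-\tfrac12f=\kappa^2\big[p+\tfrac12(\varepsilon^2-E_0^2)\big].
\end{equation}

Suppose for a moment that $\chi=\chi(z)$, so that $\nabla\nabla\chi=\chi_{zz}nn$. Evaluating (\ref{eq:master}) on a horizontal unit vector orthogonal to $u$ gives $\lambda=0$. Where $w\neq0$, the horizontal components then show that $u$ has no horizontal part, and the $03$ component gives $u_3=0$. Hence the fluid is comoving, and (\ref{eq:master}) reduces to
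\begin{equation}\label{eq:reduced}
\chi_{zz}=-\tfrac12(k\chi+\sigma b\chi^3),\qquad \kappa^2(\rho+p+E_0^2)=a(\Omega+F).
\end{equation}
If $F\equiv0$, the same algebra applied directly to (\ref{eq:field}) shows that the fluid is comoving, that $b=0$, and that the second equation in (\ref{eq:reduced}) holds.

Our first result is that nothing else can happen away from $m^2=4\omega^2$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $m^2\neq4\omega^2$. In every solution with metric (\ref{eq:metric}) and source (\ref{eq:T}), $F$ is locally a function of $z$ alone and the fluid is comoving.}

\subsubsection{Integrability condition}

For a symmetric tensor $S$ and a one-form $\zeta$ define
\[
\cD S(X,Y,Z)=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z),\qquad
(\zeta\wedge S)(X,Y,Z)=\zeta(X)S(Y,Z)-\zeta(Y)S(X,Z).
\]
Put $v=d\chi$ and $\bar v=v-v_3n$. From now on a prime means $d/d\chi$.

The curvature of $N$ is determined by its Schouten tensor $\frac14(a-k)\gamma+a\xi\xi$. The Ricci identity therefore gives
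\[
\cD(\nabla\nabla\chi)=-\big[\tfrac12(a-k)\bar v+av_0\xi\big]\wedge\gamma-a\,\bar v\wedge\xi\xi .
\]
Applying $\cD$ to (\ref{eq:master}) we obtain, for any value of $a$,
\begin{equation}\label{eq:cod}
\cD K+\ell\wedge g=\vartheta\wedge nn+(B\bar v+P'v_3n)\wedge\xi\xi+P\,\Xi ,
\end{equation}
where
\begin{gather*}
A=Q'+\tfrac12(a-k)=\tfrac12a+3Q_3\chi^2,\qquad B=P'-a=-\tfrac12a+3P_3\chi^2,\\
\vartheta=A\bar v+av_0\xi,\qquad \ell=d\lambda+\tfrac12(a-k)\bar v+av_0\xi,\\
\Xi(X,Y,Z)=\cD(\xi\xi)(X,Y,Z)=\omega\big[2\langle JX,Y\rangle\xi(Z)+\xi(Y)\langle JX,Z\rangle-\xi(X)\langle JY,Z\rangle\big].
\end{gather*}
Since $K=w\,uu$, the tensor $\cD K$ vanishes on any three vectors orthogonal to $u$. Those components of (\ref{eq:cod}) contain no derivatives of $w$ or $u$.

\subsubsection{Exclusion of tilted fluids}

To prove Theorem 1 it suffices to show that $\bar v=0$ when $a\neq0$ and $F\neq0$. Suppose instead that $\bar v\neq0$ on an open set $W$, which we may shrink freely. Then $\chi$ is nonconstant on every open subset of $W$. A polynomial relation in $\chi$ valid there is thus an identity, and any nonzero polynomial in $\chi$ may be assumed to have no zeros on $W$. As $a\neq0$, the latter applies to $P$, $P'$, $A$ and $a-A$.

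\medskip\noindent\emph{Step 1: the fluid must move horizontally.}
Suppose that $K=K_1\xi\xi+K_2(\xi n+n\xi)+K_3nn$ on $W$. Evaluating (\ref{eq:cod}) on $(e_1,e_2,\xi)$ and $(e_1,e_2,n)$ gives
\begin{equation}\label{eq:K1}
K_1=P,\qquad K_2=0 .
\end{equation}
Since $K$ has rank at most one and $P\neq0$, we get $K=P\xi\xi$. Then (\ref{eq:cod}) becomes
\begin{equation}\label{eq:cod0}
\ell\wedge g=\vartheta\wedge nn-a\,\bar v\wedge\xi\xi .
\end{equation}
The triples $(e_1,e_2,e_2)$ and $(e_1,\xi,\xi)$ give $\ell_1=0$ and $av_1=0$. Likewise $v_2=0$. Applying $[e_1,e_2]$ to $\chi$, as in Ref.~\cite{SAB}, gives $v_0=0$, contrary to $\bar v\neq0$. We may therefore assume that on $W$ we have $w\neq0$ and that $u$ has a nonzero horizontal part. We choose $e_1$ along that part.

\medskip\noindent\emph{Step 2: reduction to three dimensions.}
Write $u=u^0\xi+u^1e_1+u^3n$. The vectors $u^1\xi+u^0e_1$, $u^3\xi+u^0n$ and $e_2$ are orthogonal to $u$. On this triple (\ref{eq:cod}) gives $\omega Pu^0u^3=0$, so $u^3=0$. Set
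\[
\beta=u^1/u^0\in(0,1),\qquad \delta=1-\beta^2,\qquad U=\xi+\beta e_1,\qquad L=\beta\xi+e_1 .
\]
Then $K=(w/\delta)UU$, $\langle U,L\rangle=0$ and $\langle L,L\rangle=-\langle U,U\rangle=\delta$. The triples $(n,e_2,e_2)$ and $(n,L,L)$ give $\ell_3=0$ and $P'\beta^2v_3=0$. Thus $v_3=0$, and the $33$ component of (\ref{eq:master}) gives $\lambda=Q$. Hence $\ell=\vartheta$ and
\begin{equation}\label{eq:three}
\nabla\nabla\chi=Q\gamma-P\xi\xi+K,\qquad \cD K=-\vartheta\wedge\gamma+B\,v\wedge\xi\xi+P\,\Xi .
\end{equation}

On $(L,e_2,e_2)$ and $(L,e_2,L)$ the second equation yields two constraints,
\begin{equation}\label{eq:constraints}
v_1=M\beta v_0,\qquad \Delta\,v_2=3\omega P\beta ,
\end{equation}
where
\[
M=\frac{a-A}{A},\qquad \Delta=A\delta-B\beta^2=A-3\nu\chi^2\beta^2,\qquad \nu=P_3+Q_3 .
\]
In particular $M$, $\Delta$ and $v_2$ do not vanish.

For $X,Z$ orthogonal to $u$ one has $\cD K(U,X,Z)=w\langle\nabla_XU,Z\rangle$. By (\ref{eq:frame}), the choices $(X,Z)=(e_2,e_2)$, $(L,L)$, $(L,e_2)$, $(e_2,L)$ give in turn
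\begin{align*}
w\beta\,\eta(e_2)&=-\vartheta(U), & wL(\beta)&=-\delta\,\vartheta(U)-\delta B\beta v_1,\\
w[\omega+\beta\eta(L)]&=\delta\omega P, & w[e_2(\beta)-\delta\omega]&=-B\beta v_2-\omega P(1+2\beta^2).
\end{align*}
The constraints imply $\vartheta(U)=-\delta AMv_0$. With $y=\delta/w$ these four equations become
\begin{equation}\label{eq:kin}
\begin{aligned}
\beta\eta(e_2)&=yAMv_0, &\qquad L(\beta)&=yM\Delta v_0,\\
\beta\eta(L)&=\omega(yP-1), & e_2(\beta)&=\omega\big[\delta-yP(3A/\Delta-2)\big].
\end{aligned}
\end{equation}
The first equation in (\ref{eq:three}), together with (\ref{eq:frame}), gives
\begin{equation}\label{eq:dv}
\begin{gathered}
e_2(v_0)=-\omega v_1,\qquad e_2(v_1)=-\omega v_0+\eta(e_2)v_2,\qquad e_2(v_2)=Q-\eta(e_2)v_1,\\
L(v_0)=\omega v_2-\beta(P+Q),\qquad L(v_2)=\omega v_0-\eta(L)v_1 .
\end{gathered}
\end{equation}
We also have $e_2(\chi)=v_2$ and $L(\chi)=(1+M)\beta v_0$.

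\medskip\noindent\emph{Step 3: the case $v_0\neq0$.}
Differentiate $v_1=M\beta v_0$ along $e_2$, and $v_2=3\omega P\beta/\Delta$ along $L$. Substitute (\ref{eq:constraints})--(\ref{eq:dv}), use $M'=-(1+M)A'/A$ and $\partial_\beta(\beta/\Delta)=(2A-\Delta)/\Delta^2$, and divide by $\omega v_0$. The two results are
\begin{align*}
yPM\Big(\frac{6A}{\Delta}-2\Big)&=(1+M)\Big[1-M\beta^2-\frac{3\beta^2PA'}{A\Delta}\Big],\\
yPM\Big(\frac{6A}{\Delta}-2\Big)&=(1+M)\Big[1-\frac{3\beta^2(P'\Delta-P\Delta_\chi)}{\Delta^2}\Big],
\end{align*}
where $\Delta_\chi=(2\Delta-a)/\chi$ is the derivative at fixed $\beta$. The left-hand sides coincide, so the unknown $y$ drops out of the difference. Since $1+M=a/A\neq0$, we find
\begin{equation}\label{eq:quad}
M\Delta^2+3\Big(\frac{PA'}{A}-P'\Big)\Delta+\frac{3P}{\chi}(2\Delta-a)=0 .
\end{equation}

If $\nu=0$, then $\Delta=A$ and $P'=a-A$, and (\ref{eq:quad}) reads $3PA'=A(a-A)$. The constant terms of these polynomials are $0$ and $a^2/4$, a contradiction.

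If $\nu\neq0$, we regard (\ref{eq:quad}) as a quadratic equation for $\Delta$, with leading coefficient $M\neq0$. Its coefficients are rational in $\chi$, so after shrinking $W$ its discriminant vanishes either identically or nowhere. Hence $\Delta$ is a smooth function of $\chi$, and so are $\beta$ and $v_2$. The equation for $L(\beta)$ becomes $(1+M)\beta\beta'=yM\Delta$, so $y$ is a function of $\chi$. The equation for $e_2(v_2)$ becomes $v_2v_2'=Q-yAM^2v_0^2$, so $v_0^2$ is one too.

It follows that $\langle v,v\rangle$ is a function of $\chi$, and so $\nabla\nabla\chi(v,\cdot)$ is proportional to $v$. By (\ref{eq:three}), the vector $-Pv_0\xi+w\,v(u)u$ is then proportional to $v$. It has no $e_2$ component while $v_2\neq0$, so it vanishes. Contracting it with $L$ gives $P\beta v_0=0$, again a contradiction.

\medskip\noindent\emph{Step 4: the case $v_0\equiv0$.}
Now $v_1=0$, and (\ref{eq:constraints}) and (\ref{eq:dv}) give
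\begin{equation}\label{eq:step4}
\omega v_2=\beta(P+Q),\qquad \Delta(P+Q)=3\omega^2P,\qquad e_2(v_2)=Q .
\end{equation}
Here $P+Q=\chi(\omega^2+\nu x)$ with $x=\chi^2$. If $\nu=0$, the middle equation is $A\chi=3P$, whose linear term requires $a=0$. If $\nu\neq0$, eliminating $\beta$ from the first two equations gives
\[
3\nu\omega^2v_2^2=(\omega^2+\nu x)\Big[\big(\tfrac12a+3Q_3x\big)(\omega^2+\nu x)-3\omega^2\big(\tfrac12a+P_3x\big)\Big].
\]
The third equation then integrates to $v_2^2=\mathrm{const}+\frac12kx+\frac12Q_3x^2$. Comparing the coefficients of $x^3$ gives $Q_3=0$, and those of $x^2$ then give $a=6\omega^2$. The first equation in (\ref{eq:step4}) now yields
\[
\beta^2=\frac{2\omega^4}{-\nu x(\omega^2+\nu x)} .
\]
The denominator is at most $\omega^4/4$, so $\beta^2$ is negative or at least $8$. This contradicts $0<\beta<1$ and completes the proof of Theorem 1.

\subsection{G\"odel-type solutions}

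\subsubsection{Combined-fields general solution}

We can now list the solutions for arbitrary $f$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $m^2\neq4\omega^2$, or let $m^2=4\omega^2$ and the fluid be comoving. The solutions with metric (\ref{eq:metric}) and source (\ref{eq:T}) are exactly the comoving configurations in the following three families.}
\begin{enumerate}
\item[\bf I.] \emph{$F$, $\rho$ and $p$ are constant, $\cR=R$ unless $F=0$, and}
\begin{equation}\label{eq:I}
\begin{gathered}
2\omega^2(\Omega+F)=\kappa^2(\rho+p+\varepsilon^2),\qquad m^2(\Omega+F)=\kappa^2(\rho+p+2\varepsilon^2-E_0^2),\\
\kappa^2(2p+\varepsilon^2-E_0^2)=2\Omega(m^2-\omega^2)-f .
\end{gathered}
\end{equation}
\item[\bf II.] \emph{On the interval of values taken by $\cR$,}
\begin{equation}\label{eq:f}
f(\cR)=\alpha(\cR-\cR_*)^2-2\Lambda,\qquad \alpha\neq0,\qquad \cR_*=m^2-4\omega^2 .
\end{equation}
\emph{The function $\chi(z)$ is a nonconstant solution of the first equation in (\ref{eq:reduced}), with its first integral fixed by}
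\begin{equation}\label{eq:elliptic}
F_z^2=-F\Big(\frac{F^2}{6\alpha}+2kF+b\Big),
\end{equation}
\emph{and the fluid is given by}
\begin{equation}\label{eq:fluid}
\kappa^2(\rho+p+E_0^2)=a(\Omega+F),\qquad \kappa^2p=\Lambda+\tfrac12\Omega m^2-\tfrac14b .
\end{equation}
\item[\bf III.] \emph{One has $m^2=4\omega^2$ and $b=0$, and (\ref{eq:f}) and (\ref{eq:fluid}) hold. Moreover $\chi=Y+Z(z)$, where $Y$ is a nonconstant function on $N$ and}
\begin{equation}\label{eq:III}
\nabla\nabla Y=\omega^2Y\gamma,\qquad Z_{zz}=-\omega^2Z,\qquad
(\nabla Y)^2-\omega^2Y^2+Z_z^2+\omega^2Z^2=-\frac{\sigma}{24\alpha}.
\end{equation}
\end{enumerate}

To prove this, first let $F$ be constant. Equations (\ref{eq:reduced}), or their counterparts for $F\equiv0$, give $kF+b=0$ and $\kappa^2(\rho+p+E_0^2)=a(\Omega+F)$. Together with (\ref{eq:33}) these are equivalent to (\ref{eq:I}).

Next let $F$ be nonconstant with $\bar v\equiv0$. The first equation in (\ref{eq:reduced}) has the first integral
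\begin{equation}\label{eq:energy}
\chi_z^2=C-\tfrac12k\chi^2-\tfrac14\sigma b\chi^4 .
\end{equation}
When both are inserted in (\ref{eq:scal}), the terms containing $b$ cancel and leave
\begin{equation}\label{eq:linear}
\cR=-a-12\sigma CF .
\end{equation}
If $C$ were zero, $\cR$ and hence $F(\cR)$ would be constant. So $C\neq0$, and (\ref{eq:linear}) says that $df/d\cR$ is an affine function of $\cR$. Integration gives (\ref{eq:f}) with $\alpha=-\sigma/(24C)$, and (\ref{eq:energy}) becomes (\ref{eq:elliptic}). From (\ref{eq:Ric}) and (\ref{eq:f}),
\[
F\cR_{33}=3F\Big(\frac{\chi_{zz}}{\chi}-\frac{\chi_z^2}{\chi^2}\Big)=\frac{F^2}{8\alpha}-\frac{3b}{4},\qquad f=\frac{F^2}{4\alpha}-2\Lambda .
\]
Equation (\ref{eq:33}) then gives the pressure in (\ref{eq:fluid}). This is family II.

By Theorem 1, the only remaining case is $a=0$ with a comoving fluid and $\bar v\not\equiv0$. Here $K=w\xi\xi$. The derivation of (\ref{eq:K1}) did not use $a\neq0$, so $w=P$ and (\ref{eq:cod0}) holds, in the form $\ell\wedge g=3Q_3\chi^2\,\bar v\wedge nn$. Its components on $(X,e_i,e_i)$, $i=1,2$, give $\ell=0$, and then $b=0$.

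The equation $\ell=0$ reads $d\lambda=\omega^2\bar v$. Hence $Y=\lambda/\omega^2$ is independent of $z$, and $Z=\chi-Y$ depends only on $z$. Equation (\ref{eq:master}) becomes
\begin{equation}\label{eq:hessIII}
\nabla\nabla\chi=\omega^2Yg-\omega^2\chi\,nn ,
\end{equation}
which is equivalent to the first two equations in (\ref{eq:III}). These make the left-hand side of the third equation a constant $C$, and (\ref{eq:scal}) again gives (\ref{eq:linear}). So $f$ is determined as before. Finally, (\ref{eq:Ric}) shows that $\cR_{\mu\nu}$ is proportional to $g_{\mu\nu}$. Thus $F\cR_{33}-f/2=\Lambda$, and (\ref{eq:33}) gives the stated pressure. This is family III.

Conversely, in each family these computations verify (\ref{eq:master}), (\ref{eq:33}) and $F=df/d\cR$, which together are all the field equations. Theorem 2 is proved.

\medskip
For $\Omega=1$ and $F\neq-1$, family I is the solution of Ref.~\cite{SRT}. Theorem 2 shows that, within its hypotheses, \emph{family I is the only one, and $T$ is automatically constant, whenever $f$ is not a polynomial of degree two on any interval}. Every quadratic $f$, on the other hand, has solutions in family II. Indeed, one can choose $m^2-4\omega^2=\cR_*$, and the right-hand side of (\ref{eq:elliptic}) is positive for suitable $F$.

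In family III, $Y$ is a linear function of the embedding coordinates of $\mathrm{AdS}_3$. There the varying $F$ contributes only a cosmological term to (\ref{eq:field}), so it is a stealth field in the sense of Ref.~\cite{stealth}.

The exception $m^2=4\omega^2$ in Theorem 1 cannot be removed. Take $\Omega=1$ and $\varepsilon=E_0=0$, and write the metric locally as $-d\tau^2+\omega^{-2}\cos^2(\omega\tau)\,d\Sigma^2+dz^2$, with $d\Sigma^2$ the unit hyperbolic plane. For $0<\omega\tau<\pi/4$, Eq.~(\ref{eq:master}) is solved by
\[
\sigma=1,\qquad \chi=\tan\omega\tau,\qquad u=\partial_\tau,\qquad \lambda=Q=\omega^2(\chi+\chi^3),\qquad w=3Q .
\]
Equation (\ref{eq:scal}) gives $\cR=-6\omega^2+12\omega^2(1+F)^2/F$. This is invertible for $F>1$ and so defines a function $f$, after which the remaining field equation fixes $p$. The fluid has $\rho+p>0$ and is contracting, so it does not follow a Killing field.

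\subsubsection{Globally regular solutions}

Not every local solution extends to the whole space-time, since $\chi$ must stay finite and positive.

\medskip\noindent\textbf{Theorem 3.} \emph{Under the hypotheses of Theorem 2, the global solutions with nonconstant $F$ belong to family II. They exist exactly when}
\begin{equation}\label{eq:range}
m^2<2\omega^2,\qquad 0\le b/\alpha<6k^2 ,
\end{equation}
\emph{and they are given by}
\begin{equation}\label{eq:dn}
F=F_0\dn^2\!\Big(\sqrt{\tfrac{F_0}{24\alpha}}\,(z-z_0)\,\Big|\,1-\frac{F_1}{F_0}\Big).
\end{equation}
\emph{Here $F_0,F_1$ are the roots of $F^2+12\alpha kF+6\alpha b$, ordered so that $0\le F_1/\alpha<F_0/\alpha$, and the second argument of $\dn$ is the squared modulus.}
\medskip

To see this, note first that family III is never global. Along the complete null geodesics tangent to $\xi+n$, Eq.~(\ref{eq:hessIII}) gives $\ddot\chi=-\omega^2\chi$, so $\chi$ would have a zero. We therefore need the nonconstant positive solutions $\chi(z)$ of (\ref{eq:reduced}) on the whole line. Recall that a positive concave function on $\mathbb R$ is constant.

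Suppose that $\sigma b<0$, and let $\chi_0=\sqrt{\max(k,0)/|b|}$. If $\chi\le\chi_0$ everywhere, then $\chi$ is concave. If $\chi>\chi_0$ somewhere, then in one direction $\chi$ is convex and grows without bound. By (\ref{eq:energy}), $|\chi_z|$ then grows like $\chi^2$, and $\chi$ diverges at finite $z$. Hence $\sigma b\ge0$. It follows that $k<0$, since otherwise $\chi$ would again be concave.

If $C>0$, the right-hand side of (\ref{eq:energy}) is positive at $\chi=0$ and has at most one positive zero, which is simple. Then $\chi$ reaches zero at finite $z$. Hence $C<0$, which means that $F/\alpha>0$, and so $b/\alpha\ge0$. The right-hand side of (\ref{eq:elliptic}) can then be positive only if the roots $F_0,F_1$ are real and distinct, that is, if $b/\alpha<6k^2$.

Under these conditions (\ref{eq:elliptic}) reads $F_z^2=F(F_0-F)(F-F_1)/(6\alpha)$, with $F$ between the two roots. Its solution is (\ref{eq:dn}). This function is smooth and nowhere zero on $\mathbb R$, which proves Theorem 3.

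\medskip
The profile (\ref{eq:dn}) is periodic for $b\neq0$ and becomes a $\sech^2$ for $b=0$. Because $m^2<2\omega^2$, all these solutions are noncausal.

They do not require exotic matter or a phantom scalar. Let $\Omega=1$ and $\varepsilon=0$, fix any $m^2<2\omega^2$, and choose $-1<F_0<F_1<0$. With $F_h=2F_0F_1/(F_0+F_1)$, set
\[
\alpha=-\frac{F_0+F_1}{12k},\qquad \kappa^2E_0^2=-k(1+F_h),\qquad \Lambda=-\tfrac14kF_h-\tfrac12m^2 .
\]
Then $b=-kF_h$, $p=0$ and $\kappa^2\rho=2\omega^2(1+F)-k(F-F_h)$. The density is positive when $F_1$ is close enough to $F_0$. Thus dust and an electromagnetic field give global periodic solutions in each of the hyperbolic, linear and trigonometric classes. An example in the linear class is
\begin{equation}
\begin{gathered}
f=\frac{\omega^2}{3}-\frac{(\cR+4\omega^2)^2}{32\omega^2},\qquad F=-\tfrac12\dn^2\!\big(\sqrt{2/3}\;\omega z\,\big|\,\tfrac12\big),\\
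\kappa^2E_0^2=\tfrac43\omega^2,\qquad p=0,\qquad \kappa^2\rho=\omega^2\big(\tfrac83+4F\big).
\end{gathered}
\end{equation}
The metric is homogeneous, while $\kappa^2\rho$ oscillates between $2\omega^2/3$ and $5\omega^2/3$.

\subsubsection{Perfect-fluid solutions}

We now turn to the Bampi-Zordan theorem. No value of $m^2$ is excluded here, and the fluid velocity is arbitrary.

\medskip\noindent\textbf{Theorem 4.} \emph{In hybrid gravity $(\Omega=1)$ with any $f$, consider a global solution with metric (\ref{eq:metric}) whose only source is a perfect fluid with $\rho+p\ge0$. Then $F$, $\rho$ and $p$ are constant. The metric is G\"odel's, except possibly in the degenerate case $F\equiv-1$, $\rho+p\equiv0$.}
\medskip

Here $b=k$. We first show that the fluid is comoving. By Theorem 1 and the discussion preceding it, we need only prove that $\bar v=0$ when $m^2=4\omega^2$ and $F\neq0$.

In that case $P=B=0$, and (\ref{eq:cod}) reads $\cD K+\ell\wedge g=3\sigma\omega^2\chi^2\,\bar v\wedge nn$. Let $X,\tilde X$ be orthonormal vectors orthogonal to both $u$ and $n$, and let $\tilde n=n+\langle n,u\rangle u$. The triple $(X,\tilde X,\tilde X)$ gives $\ell(X)=0$, and $(X,\tilde n,\tilde n)$ then gives $v(X)=0$. Hence $\bar v=-\psi V$ for a smooth function $\psi$, where $V$ is the unit timelike field along the projection of $u$ onto $N$.

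On a slice $z=\mathrm{const}$, Eq.~(\ref{eq:master}) becomes $-\nabla(\psi V)=\lambda\gamma+\tilde w\,VV$. Here $\tilde w=w(1+u_3^2)$, so $\sigma\tilde w\ge0$. With $\theta=\frac12\operatorname{div}_NV$, the parts orthogonal and parallel to $V$ give
\begin{equation}\label{eq:V}
\psi\nabla_XV=\psi\,\theta\,\big(X+\langle X,V\rangle V\big),\qquad V(\psi)=\theta\psi+\tilde w .
\end{equation}
Where $\psi\neq0$, the field $V$ is thus geodesic, shear-free and irrotational. The Raychaudhuri equation in $\mathrm{AdS}_3$ gives there $V(\theta)=-\theta^2-\omega^2$.

Suppose that $\psi\neq0$ at some point. Follow the integral curve of $V$ from there, forwards if $\sigma\psi>0$ and backwards otherwise. By (\ref{eq:V}), $d|\psi|/ds\ge-|\theta||\psi|$ along it, so $\psi$ never vanishes. The curve therefore remains a geodesic, and by completeness it exists for all $s\ge0$. But every solution of $d\theta/ds=\mp(\theta^2+\omega^2)$ diverges at a finite $s>0$, whereas $\theta$ is smooth. Hence $\bar v=0$.

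Theorems 2 and 3 now apply for every $m^2$. Suppose that $F$ is nonconstant. With $b=k$, the conditions (\ref{eq:range}) give $k<0$ and $6\alpha k>1$. Then $F$ oscillates between $F_0$ and $F_1$, and
\[
(1+F_0)(1+F_1)=1-6\alpha k<0 .
\]
Since $a=2\omega^2-k>0$, the quantity $\kappa^2(\rho+p)=a(1+F)$ changes sign, contrary to the hypothesis. So the solution lies in family I, where $k(1+F)=0$ and $\kappa^2(\rho+p)=2\omega^2(1+F)$. This proves Theorem 4.

\medskip
The oscillating solutions just encountered show that the energy condition is needed. Globality is needed too. For $2\omega^2<m^2\le4\omega^2$, take $\alpha=1/(6k)$ and $\Lambda=-(m^2+2\omega^2)/4$ in (\ref{eq:f}). Family II then contains the dust solution
\begin{equation}
F=-\tanh^2\!\big(\tfrac12\sqrt k\,z\big),\qquad p=0,\qquad \kappa^2\rho=(4\omega^2-m^2)\sech^2\!\big(\tfrac12\sqrt k\,z\big)
\end{equation}
on the half-space $z>0$. The independent connection is singular at $z=0$. For $m^2=4\omega^2$ this is a vacuum solution of the theory $f=\cR^2/(12\omega^2)+3\omega^2$ whose metric is not an Einstein space. Thus the proviso $\cR\,dF/d\cR\neq F$ in the reduction of Ref.~\cite{SRT} cannot be omitted, even when $T$ is constant.

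Finally, Theorem 4 does not extend to Palatini gravity. For $\Omega=0$ and a fluid alone one has $b=0$. Given any $m^2<2\omega^2$ and $\alpha>0$, the theory $f=\alpha(\cR+a)^2$ has the global dust solution
\begin{equation}
F=12\alpha(2\omega^2-m^2)\sech^2\!\big(\sqrt{\omega^2-m^2/2}\;z\big),\qquad p=0,\qquad \kappa^2\rho=(4\omega^2-m^2)F .
\end{equation}
It has $F>0$ and $\rho>0$ everywhere, and its metric is not G\"odel's. The uniqueness statement of Ref.~\cite{SRO} therefore requires the constancy of $F$ that is used implicitly in its derivation.

\section{Concluding remarks}\label{sec:end}

In hybrid metric-Palatini gravity the homogeneity of a metric does not by itself imply that of its source. We have determined how far the two can differ on the ST-homogeneous G\"odel-type metrics. For $m^2\neq4\omega^2$ the fluid cannot be tilted, its pressure is constant, and its density can vary only along the rotation axis. Even this variation requires a quadratic $f$ whose stationary point lies at $\cR=m^2-4\omega^2$. For all other $f$ the constant-$F$ solutions of Ref.~\cite{SRT} and their degenerate cases are the only ones, with no assumption on the trace.

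For quadratic $f$ there are globally regular solutions with no counterpart among the fluid, scalar and Maxwell solutions of Ref.~\cite{RT}. All of them have $m^2<2\omega^2$. Exciting the extra degree of freedom in this way therefore enlarges the set of noncausal solutions and produces no causal one. With a fluid alone and $\rho+p>0$, G\"odel's universe is the only global solution.

Some questions remain open. We have kept the scalar and electromagnetic fields in the configurations of Ref.~\cite{RT}. On the causal metric $m^2=4\omega^2$ we have excluded tilted fluids in the global setting of Theorem 4, but have not classified them in general. We have also not examined the stability of the solutions (\ref{eq:dn}).

\end{document}
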